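\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\htau}{\hat{\tau}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quasinormal modes of a Proca field around small Schwarzschild-AdS$_d$ black holes via a convergent normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve analytically the quasinormal mode problem for a Proca field of mass $\mu>0$ around a small Schwarzschild-anti-de Sitter black hole, in every dimension $d\geq4$ and for every polarization, multipole $\ell$ and overtone. Between the horizon radius $r_h$ and the AdS radius, the decoupled radial equations have a convergent normal form, which turns asymptotic matching into an exact quantization condition. We prove that, for fixed $\ell$ and in any bounded frequency window, the spectrum consists of one mode for each AdS normal mode and, for $\ell=0$, one purely damped mode. Each frequency is a convergent power series in $r_h$ and $r_h^{\kappa}\log r_h$, with $\kappa=\mathrm{lcm}(2,d-3)$. For the oscillating modes, $\re\omega\simeq\omega_0-\gamma r_h^{d-3}$ and $\im\omega\simeq-\xi r_h^{2\ell+d-2}$, and we give $\gamma$, $\xi$ and the order of the errors. This includes the two coupled scalar-type polarizations, whose frequencies had been computed only numerically. The black hole lifts their degeneracy, and the electromagnetic polarization always decays faster. In five dimensions we also obtain an algebraic condition that fixes the frequency through order $r_h^{2\ell}$, and the first logarithmic correction to the decay rate.
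\end{abstract}

\section{Introduction}
\label{sec:1}

A perturbed black hole relaxes through damped oscillations, its quasinormal modes (QNMs). In anti-de Sitter (AdS) spacetime the boundary reflects waves, so the horizon is the only source of damping. When the horizon radius $r_h$ is small, one expects long-lived modes close to the normal modes of pure AdS \cite{HH,Konoplya}. In the dual field theory, the displacement of the real part is the anomalous dimension of a heavy-light double-twist operator \cite{KNP}. The imaginary part is a high power of $r_h$, which makes it hard to resolve numerically.

This regime has been studied in detail for fields that obey a single master equation. Leading decay rates were found by matched asymptotic expansions for scalar fields in \cite{CD,BCP,Basu} and for the Maxwell field in \cite{WH}. Higher orders, including logarithms, were generated with the Painlev\'e VI tau function \cite{BCPal}, with instanton partition functions \cite{Dodelson} and with multiple polylogarithms \cite{Aminov}. Rigorous results for scalar fields include the large $\ell$ asymptotics in Schwarzschild-AdS \cite{Gannot} and the small mass limit of the Schwarzschild-de Sitter spectrum \cite{HX}.

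The Proca field is harder, because its mass couples two scalar-type degrees of freedom when $\ell\geq1$. Its normal modes in AdS$_d$ were found in \cite{LFL24}. The coupled sector can be separated with the ansatz of Frolov, Krtou\v{s}, Kubiz\v{n}\'ak and Santos (FKKS) \cite{FKKS}, which builds on \cite{Lunin}. For static four-dimensional black holes this was done in \cite{PD,FHLC}. The same ansatz, combined with matching, was applied to quasibound states of Kerr black holes in \cite{Baumann}.

Barrag\'an Amado, Fernandes and Lopes \cite{BFL} carried out the decoupling in Schwarzschild-AdS$_5$. They computed four fundamental frequencies numerically with the isomonodromy method, and noted that an analytical expression at small $r_h$ was needed to assess the numerics. More recently, Lopes, Fernandes and Lemos \cite{LFL26} computed the spectrum numerically for $4\leq d\leq7$. By matching, they also derived small black hole formulas for the perturbations that are decoupled from the start, namely the vector-type, monopole and Maxwell modes. To our knowledge, no such formula is available for the coupled modes, and for no Proca polarization has it been shown that the expansion converges or that it accounts for all modes.

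In this work we settle these points in all dimensions $d\geq4$. Theorem~\ref{thm:1} lists all QNMs of given $\ell$ in a bounded window and shows that their frequencies are convergent series. Theorem~\ref{thm:2} gives the frequency shift and the decay rate of every oscillating mode. Theorem~\ref{thm:3} refines these results in five dimensions, and Table~\ref{tab:1} supplies the expressions asked for in \cite{BFL}. For the leading decay rates of the vector-type and monopole modes, which were treated in \cite{LFL26}, our contribution is the proof and the error estimate. The main tool is a two-variable version of the classical Poincar\'e-Dulac normal form \cite{IY}.

In Sec.~\ref{sec:2} we fix the background and the notation. In Sec.~\ref{sec:3} we reduce the problem to first-order systems of rank two. In Sec.~\ref{sec:4} we construct the normal form and derive the quantization condition. The theorems are stated and proved in Sec.~\ref{sec:5}, and Sec.~\ref{sec:6} contains our conclusions. Appendix~\ref{app:A} treats the pure AdS problem, and Appendix~\ref{app:B} computes a coefficient needed in five dimensions.

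\section{The Proca field on a fixed AdS black hole background}
\label{sec:2}

At linear order the Proca field does not affect the geometry. It obeys
\begin{equation}\label{eq:proca}
\nabla_\beta F^{\alpha\beta}+\mu^2A^\alpha=0,\qquad F=dA,\qquad \mu>0,
\end{equation}
which implies $\nabla_\alpha A^\alpha=0$. We set the AdS radius to one and write $k=d-3\geq1$ and $\ep=r_h$. The metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad f=1+r^2-\frac{M}{r^k},\qquad M=\ep^k(1+\ep^2).
\end{equation}
For a multipole $\ell$ we use the abbreviations
\begin{equation}\label{eq:notation}
\begin{gathered}
m=\ell+k,\qquad \lambda=\ell m,\qquad \sigma=2h=2\ell+k,\\
\nu=\sqrt{k^2/4+\mu^2},\qquad \tau=\nu+\frac k2,\qquad \htau=\nu-\frac k2 ,
\end{gathered}
\end{equation}
so that $\tau\htau=\mu^2$. We also define
\begin{equation}\label{eq:eta}
\eta=\ep^{\kappa}\log\ep,\qquad \kappa=k\ \text{ for even }k,\qquad \kappa=2k\ \text{ for odd }k .
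\end{equation}

\section{Proca field perturbations in Schwarzschild-AdS$_d$}
\label{sec:3}

\subsection{Separation of the field equations}

Let $\mathbb Y$ be a scalar harmonic on the sphere, with eigenvalue $\lambda$, and let $\mathbb V$ be a transverse vector harmonic, viewed as a one-form. The scalar-type and vector-type perturbations of frequency $\omega\neq0$ are, respectively,
\begin{equation}
A=e^{-i\omega t}\Big[\Big(-iS\,dt+\frac{Q}{rf}\,dr\Big)\mathbb Y+R\,d\mathbb Y\Big],\qquad A=e^{-i\omega t}\,rR\,\mathbb V ,
\end{equation}
where $R,Q,S$ depend on $r$. For a scalar-type perturbation with $\ell\geq1$, define $P=\omega R-S$ and $G=(Q-rfR')/r^2$. Then
\begin{equation}
F=-e^{-i\omega t}\Big[i\Big(P'+\frac{\omega rG}{f}\Big)\mathbb Y\,dt\wedge dr+\Big(iP\,dt+\frac{rG}{f}\,dr\Big)\wedge d\mathbb Y\Big].
\end{equation}
The definition of $G$, the condition $\nabla_\alpha A^\alpha=0$, and the angular and radial components of Eq.~\eqref{eq:proca} give, in this order,
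\begin{subequations}\label{eq:four}
\begin{align}
rR'&=\frac{Q-r^2G}{f}, & rQ'&=\lambda R-kQ-\frac{\omega r^2S}{f},\label{eq:foura}\\
rG'&=-kG-\mu^2R+\frac{\omega P}{f}, & \omega rP'&=\lambda G+\mu^2Q-\frac{\omega^2r^2G}{f}.\label{eq:fourb}
\end{align}
\end{subequations}
Since $\omega\neq0$, the time component follows from these by taking the divergence of Eq.~\eqref{eq:proca}. With $R=(P+S)/\omega$, Eqs.~\eqref{eq:four} form a first-order system for $\Psi=(Q,S,P,G)$.

\subsection{The scalar-type sector: decoupling and radial system}

In these variables the FKKS ansatz reads $P=bQ$, $G=bS$, with constant $b$. Equations~\eqref{eq:foura} become
\begin{equation}\label{eq:scalar}
rR'=\frac{Q-br^2S}{f},\qquad rQ'=\lambda R-kQ-\frac{\omega r^2S}{f},\qquad S=\omega R-bQ .
\end{equation}
They imply $rS'=\omega Q/f+kbQ-\lambda bR$. Equations~\eqref{eq:fourb} then reduce to $\chi R=0$ and $\chi Q=0$, with $\chi=\lambda b^2-k\omega b-\mu^2$. So we require $\chi=0$, that is
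\begin{equation}\label{eq:b}
\omega=\frac1k\Big(\lambda b-\frac{\mu^2}{b}\Big),\qquad\text{or}\qquad b=b_\pm=\frac{k\omega\pm\sqrt{k^2\omega^2+4\lambda\mu^2}}{2\lambda}.
\end{equation}
For $\omega>0$ we follow \cite{BFL} and call $b_+$ the electromagnetic and $b_-$ the non-electromagnetic polarization. For $d=5$, eliminating $Q$ gives the radial equation of \cite{BFL} with $\beta=ib$. Its extra singularity at $1+b^2r^2=0$ is absent from the first-order form. Similar variables were used for Kerr in \cite{KerrSW}.

For $\ell=0$ only $S$ and $Q$ appear in $A$. The radial component of Eq.~\eqref{eq:proca} and the divergence condition give, with $\hat Q=Q/\omega$,
\begin{equation}\label{eq:monopole}
rS'=\Big(\frac{\omega^2}{f}-\mu^2\Big)\hat Q,\qquad r\hat Q'=-k\hat Q-\frac{r^2S}{f}.
\end{equation}
Setting $b=b_-=-\mu^2/(k\omega)$ and $R=(S+bQ)/\omega$ turns this into Eq.~\eqref{eq:scalar}. We use the form \eqref{eq:monopole} only near $\omega=0$.

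\subsection{The vector-type sector: radial system}

For $\ell\geq1$, the standard vector-type equation \cite{LFL26}, written with $Q=f(rR)'$, is
\begin{equation}\label{eq:vector}
rR'=\frac Qf-R,\qquad rQ'=(1-k)Q+\Big(\lambda+k-1+\mu^2r^2-\frac{\omega^2r^2}{f}\Big)R .
\end{equation}
In this sector we set $b=0$ and $S=\omega R$.

We write $Y=(R,Q)$ for the unknown of Eqs.~\eqref{eq:scalar} and \eqref{eq:vector}, and $Y=(S,\hat Q)$ for that of Eq.~\eqref{eq:monopole}. The spectral parameter $\zeta$ is $b\in\mathbb C\setminus\{0\}$ for scalar-type modes with $\ell\geq1$, which covers both polarizations at once. In all other cases $\zeta=\omega$.

The coefficient matrices of Eqs.~\eqref{eq:scalar} and \eqref{eq:vector} have trace $-k$, so
\begin{equation}
W(Y_1,Y_2)=r^k(R_1Q_2-Q_1R_2)
\end{equation}
is constant for any two solutions. Differentiating either system with respect to $M$ gives, for any family of solutions,
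\begin{equation}\label{eq:variation}
\frac{d}{dr}W(Y,\partial_MY)=-\frac{Q^2+r^2S^2}{rf^2}.
\end{equation}

\subsection{Boundary conditions}
\label{sec:bc}

A QNM is a nonzero solution with $\omega\neq0$ that is smooth across the future horizon and obeys the Dirichlet condition at infinity. The latter means that $\Psi\to0$ for scalar-type modes, $(S,Q)\to0$ for the monopole, and $rR\to0$ for vector-type modes. We first check that the decoupling loses no modes, even when $b_+=b_-$.

\begin{lemma}\label{lem:1}
For $\ell\geq1$, every scalar-type quasinormal frequency has a QNM that solves Eq.~\eqref{eq:scalar} for one of the roots $b$ in Eq.~\eqref{eq:b}.
\end{lemma}

\begin{proof}
Define the constant matrix $\mathcal K$ by
\[
\mathcal K(Q,S,P,G)=\Big(P,\ G,\ \frac{k\omega P+\mu^2Q}{\lambda},\ \frac{k\omega G+\mu^2S}{\lambda}\Big).
\]
Its eigenspaces are the planes $(P,G)=b_\pm(Q,S)$, which are invariant under Eqs.~\eqref{eq:four}. Hence $\mathcal K$ commutes with the coefficient matrix of that system when $b_+\neq b_-$, and by continuity for all $\omega\neq0$.

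Let $dr_*=dr/f$. In the ingoing coordinate $t+r_*$, smoothness of $A$ and $F$ means that $\Psi$, $(Q+irS)/f$ and $(P+irG)/f$ are smooth at $r_h$ after multiplication by $e^{i\omega r_*}$. This condition and the condition $\Psi\to0$ are both preserved by $\mathcal K$. So $\mathcal K$ acts on the space of QNMs of frequency $\omega$, and it has an eigenvector there.
\end{proof}

At a simple zero $r_j$ of $f$, the exponents of the rank-two systems are $\pm i\omega/f'(r_j)$. At the horizon, $f'(r_h)=(k+(k+2)\ep^2)/\ep$, so the exponents are small for bounded $\omega$ and small $\ep$. Smoothness then selects the Frobenius solution
\begin{equation}\label{eq:Yin}
Y_{\rm in}=(x-1)^{-i\omega/f'(r_h)}\big[(1-ib\ep,\,-i\omega\ep)+O(x-1)\big],\qquad x=r/\ep .
\end{equation}
Its leading vector satisfies $Q+irS=0$. For Eq.~\eqref{eq:monopole} the leading vector is $(\omega,-i\ep)$.

In the variable $x$ the equations depend on $\ep$ only through $\ep^2$, and the Frobenius recursion is nonresonant. Thus $Y_{\rm in}(x)$ is holomorphic in $(\zeta,\ep)$ near $\ep=0$, for each fixed $x>1$. For real $\zeta$ and $\ep$, changing the sign of $\ep$ conjugates it.

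At infinity the two behaviours are $r^{-\tau}$ and $r^{\htau}$, with $\htau>0$. The Dirichlet solution $Y_\infty$ is normalized by
\begin{equation}\label{eq:Yinf}
Y_\infty\sim r^{-\tau}(b^2,\,b\omega-\tau),\qquad Y_\infty\sim r^{-\tau}(\htau,1),\qquad rR\sim r^{-\tau},
\end{equation}
for Eqs.~\eqref{eq:scalar}, \eqref{eq:monopole} and \eqref{eq:vector}, respectively. It is the Frobenius solution in $1/r$ with the larger exponent. For fixed $r>0$ it is therefore holomorphic in $(\zeta,M)$ near $M=0$, and it is real for real parameters.

\section{The normal form method: an exact quantization condition}
\label{sec:4}

\subsection{The normal form in the intermediate region}

Put $u=r^2$ and $w=M/r^k$, so that $f=1+u-w$. Each radial system has the form $rY'=\mathcal A(u,w)Y$, with $\mathcal A$ holomorphic near $(0,0)$. The matrix $\mathcal A(0,0)$ has eigenvalues $\ell$ and $-m$, with eigenvectors
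\begin{equation}\label{eq:basis}
\begin{aligned}
e_1&=(1,\ell), & e_2&=(1,-m) &&\text{for Eq.~\eqref{eq:scalar}},\\
e_1&=(1,\ell+1), & e_2&=(1,1-m) &&\text{for Eq.~\eqref{eq:vector}},\\
e_1&=(1,0), & e_2&=\big((\mu^2-\omega^2)/k,\,1\big) &&\text{for Eq.~\eqref{eq:monopole}}.
\end{aligned}
\end{equation}
From now on matrices are written in this basis. Then $\mathcal A=\Lambda+N$, with $\Lambda=\diag(\ell,-m)$ and $N(0,0)=0$. For $\ell=0$ one also has $N(0,w)e_1=0$. We call a monomial $u^iw^j$ in the entry $(\alpha,\beta)$ resonant if $2i-kj=\Lambda_\alpha-\Lambda_\beta$. The parameter $\zeta$ ranges over a small neighbourhood of a compact set.

\begin{lemma}\label{lem:2}
There are $r_0>0$ and holomorphic matrices $H(u,w)$ and $C(M)$, with $H(0,0)=1$, such that
\begin{equation}\label{eq:Phi}
\Phi(r)=H(r^2,Mr^{-k})\,r^{\Lambda}\,r^{C(M)}
\end{equation}
is a fundamental matrix wherever $|u|,|w|\leq r_0^2$. Both are holomorphic in $\zeta$ and $\mu^2$, and real for real arguments. Moreover,
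\begin{equation}\label{eq:orders}
C_{11},C_{22}=O(\ep^\kappa),\qquad C_{12}=O(\ep^{\kappa-k}),\qquad C_{21}=O\big(\ep^{\max(\sigma,\,\kappa+k)}\big).
\end{equation}
If $\ell=0$, then $H(0,w)e_1=e_1$.
\end{lemma}

\begin{proof}
On functions of $u$ and $w$, the operator $r\,d/dr$ acts as $\mathcal D=2u\partial_u-kw\partial_w$. We seek $H=1+X$, and a matrix $B$ made of resonant monomials, such that $\mathcal DH=\mathcal AH-H(\Lambda+B)$. This is
\[
\mathcal LX+B=N+NX-XB,\qquad \mathcal LX=\mathcal DX-[\Lambda,X].
\]
The operator $\mathcal L$ multiplies each monomial entry by the integer $2i-kj-\Lambda_\alpha+\Lambda_\beta$. Let $\Pi$ be the projection onto resonant monomials. It suffices to solve
\begin{equation}\label{eq:fixed}
Z=N+NX-XB,\qquad X=\mathcal L^{-1}(1-\Pi)Z,\qquad B=\Pi Z .
\end{equation}

We work in the Banach algebra of matrix power series without constant term, with norm $\|Z\|=\sum|Z_{\alpha\beta,ij}|(2r_0^2)^{i+j}$. Nonzero integers have modulus at least one, so $\|X\|,\|B\|\leq\|Z\|$. Choose $r_0$ so that $\|N\|\leq1/8$. The right side of Eq.~\eqref{eq:fixed} then maps the ball $\|Z\|\leq1/4$ into itself, with Lipschitz constant at most $5/8$. The iteration starting from $Z=0$ converges uniformly in the parameters, which gives holomorphy and reality. Since $\|X\|\leq1/4$, $H$ is invertible. For $\ell=0$ every iterate satisfies $Z(0,w)e_1=0$.

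Because $B$ is resonant, $B(r^2,Mr^{-k})=r^\Lambda C(M)r^{-\Lambda}$, where $C_{\alpha\beta}=\sum B_{\alpha\beta,ij}M^j$. Differentiating Eq.~\eqref{eq:Phi} gives $r\Phi'=\mathcal A\Phi$.

It remains to read off the orders. On the diagonal, $kj=2i$ with $j\geq1$, so $kj\geq\kappa$. Off the diagonal, $2i-kj=\pm\sigma$, so $j$ is odd when $k$ is odd. In the entry $(2,1)$ we have $kj=\sigma+2i\geq\sigma$. There $j=1$ requires $\ell=i=0$, and that coefficient vanishes because $Z(0,w)e_1=0$. This proves Eq.~\eqref{eq:orders}.
\end{proof}

\subsection{Connection with the boundary conditions}

Write $Y_\infty=\Phi\,c^\infty$. Evaluating at $r=r_0$ shows that $c^\infty(\zeta,M)$ is holomorphic, and real for real arguments.

For the ingoing solution, fix $x_0>1$ with $2x_0^{-k}\leq r_0^2$. For $x_0\leq x\leq r_0/\ep$ we have
\begin{equation}\label{eq:inner}
\Phi(\ep x)\,\ep^{-C}\ep^{-\Lambda}=H\big(\ep^2x^2,(1+\ep^2)x^{-k}\big)\,x^\Lambda x^{\tilde C},\qquad \tilde C=\ep^{\Lambda}C\ep^{-\Lambda}.
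\end{equation}
Here $\tilde C=x_0^{-\Lambda}B(\ep^2x_0^2,(1+\ep^2)x_0^{-k})\,x_0^{\Lambda}$ is holomorphic in $\ep^2$. Let $a=(a_1,a_2)$ be the coordinates of $Y_{\rm in}$ in the fundamental matrix \eqref{eq:inner}. Evaluating at $x=x_0$ shows that $a(\zeta,\ep)$ is holomorphic near $\ep=0$, and that
\begin{equation}\label{eq:parity}
a(\zeta,-\ep)=\overline{a(\zeta,\ep)}\qquad\text{for real }\zeta,\ep .
\end{equation}

It follows that $\ep^\ell Y_{\rm in}=\Phi c$, where
\begin{equation}\label{eq:c}
c=\ep^{-C}\begin{pmatrix}a_1\\ \ep^\sigma a_2\end{pmatrix}
=\begin{pmatrix}1&0\\0&\ep^k\end{pmatrix}e^{-\eta\hat C}\begin{pmatrix}a_1\\ \ep^{2\ell}a_2\end{pmatrix},\qquad
\hat C=\ep^{-\kappa}\begin{pmatrix}C_{11}&\ep^kC_{12}\\ \ep^{-k}C_{21}&C_{22}\end{pmatrix}.
\end{equation}
By Eq.~\eqref{eq:orders}, $\hat C$ is holomorphic at $\ep=0$. For small $\ep$, the QNMs are given exactly by
\begin{equation}\label{eq:J}
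J(\zeta,\ep,\eta)\equiv c_1c^\infty_2-c_2c^\infty_1=0 .
\end{equation}
When $\eta$ is treated as an independent variable, $J$ is holomorphic near $\ep=\eta=0$, and
\begin{equation}\label{eq:J0}
J(\zeta,0,0)=a_1(\zeta,0)\,c_2^\infty(\zeta,0).
\end{equation}

\subsection{The quantization condition at zero horizon radius}

We now evaluate the two factors in Eq.~\eqref{eq:J0} for the systems \eqref{eq:scalar} and \eqref{eq:vector}. Let $s=0$ for the first and $s=1$ for the second.

At $\ep=0$, with $D=x\,d/dx$, both systems reduce to
\[
(D^2-s^2)R=x^k(D-\ell)(D+m)R .
\]
The solution \eqref{eq:Yin} becomes $R=x^{-s}\,{}_2F_1\big(-\frac{\ell+s}{k},\frac{m-s}{k};1;1-x^k\big)$. At $\ep=0$ the matrix $\tilde C$ is strictly lower triangular, so $a_1=\lim_{x\to\infty}x^{-\ell}R$. The hypergeometric connection formula \cite{DLMF} gives
\begin{equation}\label{eq:T}
a_1(\zeta,0)=\frac1{\mathcal T},\qquad
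\mathcal T=\frac{\Gamma\big(1+\frac{\ell-s}{k}\big)\,\Gamma\big(1+\frac{\ell+s}{k}\big)}{\Gamma\big(1+\frac{2\ell}{k}\big)} .
\end{equation}
For $\ell=0$ this solution is the constant $e_1$, so $a_2(\zeta,0)=0$.

At $M=0$ the matrix $C$ is strictly upper triangular. Hence $Y_0=\Phi e_1$ is the regular solution in pure AdS, with $R\sim r^\ell$ at the origin. Letting $r\to0$ gives $W(\Phi e_1,\Phi e_2)=-\sigma$, and therefore $W(Y_0,Y_\infty)=-\sigma c_2^\infty(\zeta,0)$. Appendix~\ref{app:A} gives $Y_0$ explicitly and proves the following statement, whose frequencies are the normal frequencies of \cite{LFL24}.

\begin{lemma}\label{lem:3}
The zeros of $c_2^\infty(\zeta,0)$ are simple. Up to $\zeta\to-\zeta$, they are
\begin{equation}\label{eq:modes}
\begin{array}{llll}
\text{electromagnetic:}&\omega_0=\ell+\tau+2n,&b=b_+(\omega_0),&\ell\geq1,\ n\geq0,\\
\text{non-electromagnetic:}&\omega_0=\ell+\tau+2n,&b=b_-(\omega_0),&\ell\geq0,\ n\geq1,\\
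\text{vector-type:}&\omega_0=\ell+\tau+2n+1,&&\ell\geq1,\ n\geq0 .
\end{array}
\end{equation}
If $Y_\infty$ is rescaled to equal $Y_0$ at such a zero, then $\partial_\omega W(Y_0,Y_\infty)=\mathcal N>0$ there, with
\begin{equation}\label{eq:N}
\frac1{\mathcal N}=\mathcal P\,\frac{\Gamma(h+n+1)\,\Gamma(h+\nu+n)}{n!\;\Gamma(h+1)^2\,\Gamma(\nu+n)},\qquad
\mathcal P=\begin{cases}\dfrac{m^2b^2-\htau^2}{\ell^2b^2-\htau^2}&\text{scalar-type},\\[3mm] \dfrac{h+\nu+n}{\nu+n}&\text{vector-type}.\end{cases}
\end{equation}
One has $\mathcal P>m^2/\ell^2$ for $b_+$, and $0<\mathcal P<1$ for $b_-$.
\end{lemma}

\section{Analytical results}
\label{sec:5}

\subsection{The spectrum of a small black hole}

\begin{theorem}\label{thm:1}
Fix $d\geq4$, $\mu>0$, $\ell$, and a number $\Omega>0$ different from all $\omega_0$. For sufficiently small $r_h$, the quasinormal frequencies of multipole $\ell$ with $|\omega|\leq\Omega$ are exactly the following.
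\begin{enumerate}
\item[(i)] For each mode in Eq.~\eqref{eq:modes} with $\omega_0<\Omega$, one frequency $\omega$ that tends to $\omega_0$, and its mirror image $-\bar\omega$.
\item[(ii)] For $\ell=0$ only, one purely imaginary frequency
\begin{equation}\label{eq:discharge}
\omega=-\frac{i\mu^2r_h}{d-3}\,\big(1+O(r_h)\big).
\end{equation}
\end{enumerate}
Each of them is the sum of an absolutely convergent series
\begin{equation}\label{eq:series}
\omega=\sum_{i,j\geq0}\omega_{ij}\,r_h^{\,i}\,(r_h^\kappa\log r_h)^j .
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell\geq1$. By Lemma~\ref{lem:1}, the frequencies are given by the zeros of $J$. The condition $|\omega|\leq\Omega$ defines a compact set of $\zeta$. In the scalar-type sector this holds because $\omega(b)$ has poles at $b=0$ and $b=\infty$. By Eqs.~\eqref{eq:J0} and \eqref{eq:T} and Lemma~\ref{lem:3}, $J(\zeta,0,0)$ has finitely many zeros in this set, all simple and none on its boundary. The holomorphic implicit function theorem continues each of them to a unique zero that is holomorphic in $(\ep,\eta)$. By compactness there are no other zeros for small $\ep$. The same argument applies to $\ell=0$ outside a small disc around $\omega=0$.

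Inside that disc we use Eq.~\eqref{eq:monopole}. At $\omega=M=0$ it gives $(r^{k+1}S')'=\mu^2r^{k+1}S/f$. The regular solution with $S(0)=1$ is increasing, so $c_2^\infty(0,0)\neq0$.

At $\ep=0$ the ingoing solution is $\omega e_1$, so $a(\omega,0)=(\omega,0)$. At $\omega=0$ it is
\[
(S,\hat Q)=-i\ep\Big(\frac{\mu^2}{k}(x^{-k}-1),\ x^{-k}\Big)+O(\ep^3),
\]
so $\partial_\ep a_1(0,0)=i\mu^2/k$. The linear part of $J$ at the origin is therefore $c_2^\infty(0,0)(\omega+i\mu^2\ep/k)$. There is exactly one zero $\omega(\ep,\eta)$ in the disc, and it is holomorphic. It is divisible by $\ep$, because $J(0,0,\eta)=0$. Since $\eta=O(\ep)$, this gives Eq.~\eqref{eq:discharge}. Finally, Eq.~\eqref{eq:proca} is real, so the spectrum is invariant under $\omega\to-\bar\omega$. By uniqueness, this zero is purely imaginary.
\end{proof}

The mode \eqref{eq:discharge} is the AdS counterpart of the discharge mode found by Mirbabayi and Gruzinov for four-dimensional asymptotically flat black holes \cite{MG}.

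\subsection{Frequency shifts and decay rates}

\begin{theorem}\label{thm:2}
For every mode in Eq.~\eqref{eq:modes},
\begin{equation}\label{eq:main}
\re\omega=\omega_0-\gamma\,r_h^{d-3}\big(1+O(\mathcal E)\big),\qquad
\im\omega=-\xi\,r_h^{2\ell+d-2}\big(1+O(\mathcal E)\big).
\end{equation}
Here $\mathcal E=r_h$ for $d=4$, $\mathcal E=r_h^2|\log r_h|$ for $d=5$, and $\mathcal E=r_h^2$ for $d\geq6$. The coefficients are positive and are given by
\begin{align}
\xi&=\omega_0\,\mathcal P\,\frac{\Gamma(h+n+1)\,\Gamma(h+\nu+n)}{n!\;\Gamma(h+1)^2\,\Gamma(\nu+n)}
\left[\frac{\Gamma\big(1+\frac{\ell-s}{k}\big)\Gamma\big(1+\frac{\ell+s}{k}\big)}{\Gamma\big(1+\frac{2\ell}{k}\big)}\right]^2,\label{eq:xi}\\
\gamma&=\frac{I}{\mathcal N},\qquad I=\int_0^\infty\frac{Q^2+r^2S^2}{r(1+r^2)^2}\,dr ,\label{eq:gamma}
\end{align}
where $s=0$ for scalar-type and $s=1$ for vector-type modes, and $I$ is evaluated on the normal mode $Y_0$. For fixed $d,\ell,n$, the errors are uniform in $0<\mu\leq\mu_0$, for any $\mu_0$.
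\end{theorem}

\begin{proof}
For real $b$ one has $d\omega/db>0$, so we may use $\omega$ as the parameter near the mode. There $c_1$ and $c_1^\infty$ are nonzero, and Eq.~\eqref{eq:J} reads
\[
g(\omega,M)=\rho(\omega,\ep),\qquad g=c_2^\infty/c_1^\infty,\qquad \rho=c_2/c_1 .
\]

\emph{The function $g$.} Put $Y=\Phi e_1$ and $\hat Y=Y_\infty/c_1^\infty$. Then $W(Y,\hat Y)=W_0\,g$, where $W_0=W(\Phi e_1,\Phi e_2)=-\sigma+O(M)$. At $(\omega_0,0)$ both solutions equal $Y_0$, and Lemma~\ref{lem:3} gives $\partial_\omega g=-\mathcal N/\sigma$. At the same point,
\[
\partial_MW(Y,\hat Y)=W(Y_0,\partial_M\hat Y)-W(Y_0,\partial_MY).
\]
The first term is $O(r^{-2\nu})$ at infinity. For the second, $C_{21}=O(M^2)$ gives
\[
\partial_MY=r^{\ell-k}\,\partial_wH(r^2,0)\,e_1+(\partial_MC_{11})\log r\;Y_0 .
\]
As $r\to0$, the second term is thus $O(r^{2\ell})$ for $\ell\geq1$. For $\ell=0$ it is $O(r^2)$, because $H(0,w)e_1=e_1$. Integrating Eq.~\eqref{eq:variation} from the two ends gives $\partial_MW(Y,\hat Y)=I$. Hence
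\begin{equation}\label{eq:g}
-\sigma g=\mathcal N(\omega-\omega_0)+IM+O\big(|\omega-\omega_0|^2+M^2\big),
\end{equation}
and $g$ is real for real $\omega$.

\emph{The function $\rho$.} Equation~\eqref{eq:c} gives
\[
c_1=a_1+O(\eta),\qquad \rho=\ep^k\big(\ep^{2\ell}a_2/a_1+O(\eta)\big).
\]
The function $\ep^{2\ell}a_2/a_1$ vanishes at $\ep=0$, also for $\ell=0$. So $\rho=O(\ep^{k+1})$ in a fixed complex neighbourhood of $\omega_0$, and by Cauchy's estimate the same holds for its $\omega$-derivatives. For real $\omega$, Eq.~\eqref{eq:parity} shows that $|a_1|^2$ and $\re(a_2/a_1)$ are even in $\ep$. Therefore
\begin{equation}\label{eq:rerho}
|c_1|^2=\mathcal T^{-2}+O(\ep^2+|\eta|),\qquad \re\rho=\ep^k\,O(\ep^2+|\eta|).
\end{equation}
For real $\omega$ the system is real, so $\bar Y_{\rm in}$ is also a solution. Equation~\eqref{eq:Yin} gives $W(\bar Y_{\rm in},Y_{\rm in})=-2i\omega\ep^{k+1}$. From $\ep^\ell Y_{\rm in}=\Phi c$, the same Wronskian equals $2i\ep^{-2\ell}W_0|c_1|^2\im\rho$. We obtain the exact relation
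\begin{equation}\label{eq:imrho}
\im\rho=-\frac{\omega\,\ep^{\sigma+1}}{W_0\,|c_1|^2}.
\end{equation}

\emph{The root.} Write it as $\omega_R+i\omega_I$. By Eq.~\eqref{eq:g} it is $\omega_0+O(\ep^k)$, and within that distance of $\omega_0$ one has $\partial_\omega(g-\rho)=-\mathcal N/\sigma+O(\ep^k)$. Integrating from $\omega_R$ to the root gives
\[
g(\omega_R,M)-\rho(\omega_R,\ep)=i\omega_I\big(\mathcal N/\sigma+O(\ep^k)\big).
\]
The imaginary part of this equation and Eq.~\eqref{eq:imrho} give
\begin{equation}\label{eq:omegaI}
\omega_I=-\frac{\omega_0\,\ep^{\sigma+1}}{\mathcal N\,|c_1(\omega_R)|^2}\big(1+O(\ep^k)\big).
\end{equation}
Its real part gives $\mathcal N(\omega_R-\omega_0)+I\ep^k=\ep^kO(\ep^k+\ep^2+|\eta|)$. Since $\ep^k+\ep^2+|\eta|=O(\mathcal E)$, Eq.~\eqref{eq:main} follows, with $\xi=\omega_0\mathcal T^2/\mathcal N$.

\emph{Uniformity in $\mu$.} Near $\omega_0$, the quantities $b_\pm$ and $\nu$ are holomorphic in $\mu^2$ at $\mu=0$. So are the systems \eqref{eq:scalar} and \eqref{eq:vector} and their solutions $Y_{\rm in}$ and $Y_\infty$, and the leading vector in Eq.~\eqref{eq:Yinf} does not vanish there. As $\mu\to0$ one has $\htau\to0$ and $b_-/\htau\to-1/\omega_0$, so
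\begin{equation}\label{eq:Plimit}
\mathcal P_+\to\frac{m^2}{\ell^2},\qquad \mathcal P_-\to\frac{\omega_0^2-m^2}{\omega_0^2-\ell^2}>0 .
\end{equation}
Thus $\mathcal N$ has a finite nonzero limit, and the zero stays simple. All the estimates above are then uniform on the compact interval $0\leq\mu^2\leq\mu_0^2$.
\end{proof}

For $\ell,n\geq1$ the two scalar-type polarizations have the same $\omega_0$. By Lemma~\ref{lem:3}, their decay rates satisfy
\begin{equation}
\frac{\xi_+}{\xi_-}=\frac{\mathcal P_+}{\mathcal P_-}>\Big(\frac{\ell+d-3}{\ell}\Big)^2 .
\end{equation}
A small black hole therefore always lifts the degeneracy, and the electromagnetic mode is the shorter lived.

The integral $I$ is a finite sum of Euler beta functions, see Eq.~\eqref{eq:Ibeta}. For the electromagnetic and vector-type modes with $n=0$, it gives in every dimension
\begin{equation}\label{eq:gamma0}
\gamma_+=\frac{(m\tau+\ell\htau)\,\Gamma(\ell)\Gamma(\tau+1)}{4\,\Gamma(h+1)\Gamma(\nu+1)},\qquad
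\gamma_v=\frac{(\ell\tau+\ell+1)\,\Gamma(\ell)\Gamma(\tau+1)}{2\,\Gamma(h+1)\Gamma(\nu+1)} .
\end{equation}

\subsection{Results in five dimensions}

For $d=5$ we have $\nu=\sqrt{1+\mu^2}$, $\lambda=\ell(\ell+2)$ and $\eta=r_h^2\log r_h$. Put $\delta(\omega,M)=C_{11}$. Each Taylor coefficient of $\delta$ in $M$ is a polynomial in $\omega$, $b$ and $\mu^2$, obtained after finitely many iterations of Eq.~\eqref{eq:fixed}.

\begin{theorem}\label{thm:3}
Let $d=5$. The frequency that tends to $\omega_0$ satisfies, for $\ell\geq1$,
\begin{equation}\label{eq:BS}
\frac{\omega\sqrt{1+r_h^2}}{1+2r_h^2}=\omega_0+\delta(\omega,M)+O\big(r_h^{2\ell+2}\log r_h\big).
\end{equation}
For $\ell=0$ the same holds with error $O(r_h^3)$. For all $\ell$ and $n$, the shifts are
\begin{align}
\gamma_\pm&=\frac{\mu^2+6n(n+\nu)+\omega_0\,b_\pm}{2(\ell+1)},\label{eq:g5s}\\
\gamma_v&=\frac{1}{4(\ell+1)}\Big[3(\nu+2n+1)^2-\nu^2+\frac{\omega_0^2-\nu^2}{\ell(\ell+2)}\Big],\label{eq:g5v}
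\end{align}
and the imaginary part is
\begin{equation}\label{eq:im5}
\im\omega=-\xi\,r_h^{2\ell+3}\big[1-(2\gamma+3\omega_0)\,r_h^2\log r_h+O(r_h^2)\big].
\end{equation}
\end{theorem}

\begin{proof}
The systems are now rational in $u=r^2$. Their only finite singularity in $|u|\geq r_0^2$ is $u_c=-1-\ep^2$. Its exponents are $\pm\theta/2$, where $\theta$ is the left side of Eq.~\eqref{eq:BS}. Let $\mathcal M_0$ and $\mathcal M_c$ be the monodromies around the circle $|u|=r_0^2$ and around $u_c$, with loops chosen so that $\mathcal M_c\mathcal M_0$ is the monodromy around a large circle. In the basis $\Phi$ they remain bounded as $\ep\to0$, and $\mathcal M_0=(-1)^\ell e^{i\pi C}$.

The QNM has coordinates $y=(1,\rho)$ in this basis. By Eq.~\eqref{eq:Yinf}, $\mathcal M_c\mathcal M_0\,y=e^{-i\pi(\tau+s)}y$. With $\varrho=|\rho|+|C_{21}|$, we also have $\mathcal M_0y=e^{i\pi(\ell+\delta)}y+O(\varrho)$. Since $\omega_0=\ell+\tau+s+2n$, it follows that
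\[
\mathcal M_c\,y=e^{-i\pi(\omega_0+\delta)}y+O(\varrho).
\]
The eigenvalues of $\mathcal M_c$ are $e^{\pm i\pi\theta}$, so the Cayley-Hamilton theorem gives
\[
\cos\pi\theta=\cos\pi(\omega_0+\delta)+O(\varrho).
\]
Equations~\eqref{eq:orders} and \eqref{eq:c} give $\rho=O(\ep^\sigma a_2)+O(C_{21}\log\ep)$. Thus $\varrho=O(\ep^\sigma\log\ep)$ for $\ell\geq1$, and $\varrho=O(\ep^3)$ for $\ell=0$.

If $\nu\notin\mathbb Z$, then $\sin\pi\omega_0\neq0$ and Eq.~\eqref{eq:BS} follows. The function $\theta-\omega_0-\delta$ is a convergent series in $(\ep,\eta)$ whose coefficients are continuous in $\mu$. The estimate states that finitely many of them vanish, so it extends to integer $\nu$.

Write $\delta=\delta_1M+O(M^2)$. Expanding Eq.~\eqref{eq:BS} gives $\gamma=-\delta_1-3\omega_0/2$, and the values of $\delta_1$ in Appendix~\ref{app:B} give Eqs.~\eqref{eq:g5s} and \eqref{eq:g5v}. Finally, Eq.~\eqref{eq:c} gives $c_1=a_1(1-\delta_1\eta)+O(\ep^2)$. Inserting this in Eq.~\eqref{eq:omegaI} proves Eq.~\eqref{eq:im5}.
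\end{proof}

Equation~\eqref{eq:BS} determines $\omega$ through order $r_h^{2\ell}$ by algebra alone. It is the Proca analogue of the perturbative quantization condition for scalar fields \cite{BCPal,Dodelson}. Equation~\eqref{eq:im5} shows that the logarithms in Eq.~\eqref{eq:series} do occur.

\subsection{Comparison with earlier results}

Table~\ref{tab:1} gives the coefficients for the four modes computed numerically in \cite{BFL}. That paper labels the lowest non-electromagnetic and monopole modes by $n=0$, whereas here they have $n=1$. It uses $\mu=0.001$, so the uniformity in $\mu$ in Theorem~\ref{thm:2} is relevant. We have not made a numerical comparison with its data.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcccc}
\toprule
Mode & $\omega_0$ & $4\gamma$ & $\xi$ & $(\gamma,\xi)$ as $\mu\to0$\\
\midrule
$b_+$, $\ell=1$ & $\nu+2$ & $(\nu+1)(2\nu+1)$ & $\frac{\pi^2}{32}(\nu+1)(\nu+2)^2(2\nu+1)$ & $(\frac32,\frac{27\pi^2}{16})$\\
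$b_-$, $\ell=1$ & $\nu+4$ & $(\nu+1)(\nu+5)+\omega_0b_-$ & $\frac{3\pi^2}{32}(\nu+1)(\nu+2)(\nu+4)\mathcal P_-$ & $(3,\frac{15\pi^2}{8})$\\
monopole & $\nu+3$ & $(\nu+1)(\nu+11)$ & $8(\nu+1)(\nu+2)/(\nu+3)$ & $(6,12)$\\
vector, $\ell=1$ & $\nu+3$ & $(\nu+1)(\nu+3)$ & $\frac12(\nu+1)(\nu+2)(\nu+3)$ & $(2,12)$\\
\bottomrule
\end{tabular}
\caption{The lowest oscillating modes in Schwarzschild-AdS$_5$, with $\re\omega\simeq\omega_0-\gamma r_h^2$ and $\im\omega\simeq-\xi r_h^{2\ell+3}$. In the second row, $3b_-=\omega_0-\sqrt{\omega_0^2+3\mu^2}$ and $\mathcal P_-=[9b_-^2-(\nu-1)^2]/[b_-^2-(\nu-1)^2]$.}
\label{tab:1}
\end{table}

The formulas pass three analytical checks. First, for $d=5$ and $n=0$, the monodromy results \eqref{eq:g5s} and \eqref{eq:g5v} agree with the integrals \eqref{eq:gamma0}. Second, as $\mu\to0$ the system for $b_-$ becomes the massless scalar equation, and the monopole row gives the known frequency $4-6r_h^2-12ir_h^3$ \cite{Basu}. Third, for $d=4$, $\ell=1$, $n=0$ and $\mu\to0$, Eq.~\eqref{eq:xi} gives $\xi_v=16/\pi$ and $\xi_+=8/(3\pi)$, the rates of the two Maxwell branches \cite{WH}.

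In \cite{LFL26} the two scalar-type polarizations are matched with the AdS towers $j=\ell\mp1$. Theorem~\ref{thm:1} confirms this for the frequencies. For $\ell,n\geq1$ the limiting eigenfunctions are mixtures of the two towers, since both components in Eq.~\eqref{eq:AdSsol} are then nonzero.

\section{Conclusions}
\label{sec:6}

We have determined the Proca quasinormal spectrum of small Schwarzschild-AdS$_d$ black holes in bounded frequency windows, for all $d\geq4$ and all polarizations. The frequencies are convergent series in $r_h$ and $r_h^\kappa\log r_h$, with explicit leading shifts and decay rates. In the coupled sector, the decay rate depends on the polarization only through the factor $\mathcal P$, which is a rational function of the FKKS parameter.

Two facts make the argument work. The divisors in the normal form are integers, so it converges. Flux conservation then fixes the imaginary part, although it is much smaller than real corrections that were never computed.

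Our estimates are not uniform in $\ell$ or $n$, and we have not determined the radius of convergence. Modes with $|\omega|$ of order $1/r_h$ lie outside the windows considered here.

\appendix

\section{The radial systems in pure AdS}
\label{app:A}

Here we prove Lemma~\ref{lem:3}. We write $F={}_2F_1$, $z=r^2/(1+r^2)$ and $\alpha_\pm=(h+\nu\pm\omega)/2$.

\paragraph{Scalar-type sector.}
Put $p=\omega-\ell b$ and $q=\omega+mb$. Then $mp+\ell q=\sigma\omega$, and Eq.~\eqref{eq:b} gives $pq=\omega^2-\mu^2$. In the basis \eqref{eq:basis},
\begin{equation}\label{eq:RQS}
R=y_1+y_2,\qquad Q=\ell y_1-my_2,\qquad S=py_1+qy_2 .
\end{equation}
With $\Sigma=\lambda+\omega^2-\mu^2$, the system \eqref{eq:scalar} has
\begin{equation}\label{eq:Nscalar}
N=\frac1{\sigma f}\left[u\begin{pmatrix}-\Sigma&m^2-q^2\\p^2-\ell^2&\Sigma\end{pmatrix}+w\begin{pmatrix}\lambda&-m^2\\ \ell^2&-\lambda\end{pmatrix}\right].
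\end{equation}
For $M=0$, set $y_i=z^{\ell/2}(1-z)^{\tau/2}\phi_i(z)$. The system becomes
\begin{align*}
(1-z)\,\partial_z\phi_1&=\frac{\alpha_-\alpha_+}{h}\phi_1+\frac{m^2-q^2}{4h}\phi_2,\\
(1-z)\,\partial_z\phi_2&=\Big(h+\nu-\frac{\alpha_-\alpha_+}{h}-\frac hz\Big)\phi_2+\frac{p^2-\ell^2}{4h}\phi_1 .
\end{align*}
The off-diagonal coefficients satisfy
\[
(m^2-q^2)(\ell^2-p^2)=\Sigma^2-\sigma^2\omega^2=16\,\alpha_-\alpha_+(h-\alpha_-)(h-\alpha_+).
\]
Comparing powers of $z$, one finds that $Y_0$ is given by
\begin{equation}\label{eq:AdSsol}
\phi_1=F(\alpha_-,\alpha_+;h;z),\qquad
\phi_2=\frac{p^2-\ell^2}{4h(h+1)}\,z\,F(\alpha_-+1,\alpha_++1;h+2;z).
\end{equation}
These are its $j=\ell-1$ and $j=\ell+1$ components.

Substituting $\omega(b)$ from Eq.~\eqref{eq:b} gives the identities
\begin{align}
(h\pm\nu)^2-\omega^2+p^2-\ell^2&=\frac{\sigma}{k}\Big[\Big(\frac k2\pm\nu\Big)^2-\ell^2b^2\Big],\label{eq:id1}\\
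(\tau^2-\ell^2b^2)(m^2b^2-\htau^2)&=4k^2b^2\alpha_-\alpha_+ .\label{eq:id2}
\end{align}
The behaviour of $F$ at $z=1$ \cite{DLMF} and these identities give $R\sim K_{\rm g}\,r^{\htau}$ at infinity, with
\begin{equation}\label{eq:Kg}
K_{\rm g}=\frac{\Gamma(h+1)\Gamma(\nu)\,(\tau^2-\ell^2b^2)}{2k\,\Gamma(\alpha_-+1)\Gamma(\alpha_++1)}
=\frac{2kb^2\,\Gamma(h+1)\Gamma(\nu)}{(m^2b^2-\htau^2)\,\Gamma(\alpha_-)\Gamma(\alpha_+)} .
\end{equation}
A solution with $R\sim r^{j}$ has $Q\sim(j+b\omega)r^j/b^2$. So the solutions with $R\sim r^{\htau}$ and $R\sim r^{-\tau}$ have Wronskian $-2\nu/b^2$, and $c_2^\infty(\zeta,0)=2\nu K_{\rm g}/\sigma$.

The first form in Eq.~\eqref{eq:Kg} vanishes at $b=\pm\tau/\ell$, where $\omega=\pm(\ell+\tau)$. It also vanishes when $\alpha_\mp=-n$ with $n\geq1$, for either root $b$. These zeros are simple, because $d\omega/db>0$ for real $b$. They are the scalar-type entries of Eq.~\eqref{eq:modes}.

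At $\alpha_-=-n$ the functions $\phi_i$ are polynomials, and $R\sim K_{\rm d}\,r^{-\tau}$. The Chu-Vandermonde sum and Eq.~\eqref{eq:id1} with the lower sign give
\[
K_{\rm d}=\phi_1(1)+\phi_2(1)=(-1)^n\frac{\Gamma(\nu+n)\Gamma(h+1)\,(\ell^2b^2-\htau^2)}{2k\,\Gamma(\nu+1)\Gamma(h+n+1)} .
\]
This also covers $n=0$, where $p=\ell$, $\phi_2=0$ and $K_{\rm d}=1$. Then $\mathcal N=-2\nu b^{-2}K_{\rm d}\,\partial_\omega K_{\rm g}$, and the second form in Eq.~\eqref{eq:Kg} gives Eq.~\eqref{eq:N}.

The function $\omega(b)$ increases on each real half-line, and it equals $\ell+\tau$ at $b=\tau/\ell$ and at $b=-\htau/m$. For the modes \eqref{eq:modes} we thus have $b_+\geq\tau/\ell$ and $-\htau/m<b_-<0$. The bounds on $\mathcal P$ follow.

\paragraph{Vector-type sector.}
The regular solution is
\[
\varphi=rR=z^{(\ell+1)/2}(1-z)^{\tau/2}F\big(\alpha_-+\tfrac12,\alpha_++\tfrac12;h+1;z\big).
\]
The coefficient of $r^{\htau}$ in $\varphi$ is
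\[
K_{\rm g}=\frac{\Gamma(h+1)\Gamma(\nu)}{\Gamma(\alpha_-+\frac12)\Gamma(\alpha_++\frac12)},
\]
which has simple zeros at $\alpha_\mp+\frac12=-n$. There the coefficient of $r^{-\tau}$ is $K_{\rm d}=(-1)^n(\nu+1)_n/(h+1)_n$. Then $\mathcal N=-2\nu K_{\rm d}\,\partial_\omega K_{\rm g}$ gives Eq.~\eqref{eq:N}. This completes the proof of Lemma~\ref{lem:3}.

\paragraph{The integral $I$.}
In the two sectors, Eq.~\eqref{eq:gamma} becomes
\begin{equation}\label{eq:Ibeta}
\begin{aligned}
I_\pm&=\frac12\int_0^1z^{\ell-1}(1-z)^\tau\Big[(1-z)(\ell\phi_1-m\phi_2)^2+z(p\phi_1+q\phi_2)^2\Big]dz,\\
I_v&=\frac12\int_0^1\Big[4(1-z)^2(\partial_z\varphi)^2+\omega_0^2\,\frac{1-z}{z}\,\varphi^2\Big]dz .
\end{aligned}
\end{equation}
Each integrand is $z^{\ell-1}(1-z)^\tau$ times a polynomial, which vanishes at $z=0$ if $\ell=0$. For $n=0$,
\[
I_+=\frac{\ell^2\,\Gamma(\ell)\Gamma(\tau+1)}{2\,\Gamma(\ell+\tau+1)},\qquad
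I_v=\frac{(\ell\tau+\ell+1)\,\Gamma(\ell)\Gamma(\tau+1)}{2\,\Gamma(\ell+\tau+1)},
\]
which gives Eq.~\eqref{eq:gamma0}.

\section{The coefficient $\delta_1$ in five dimensions}
\label{app:B}

For $k=2$, $\delta_1$ is the coefficient of $uw$ in $Z_{11}$. We denote Taylor coefficients by subscripts. The first columns of $B_u$ and $B_w$ vanish, so Eq.~\eqref{eq:fixed} gives
\[
\delta_1=(N_{uw}+N_uX_w+N_wX_u)_{11}.
\]

In the scalar-type sector, Eq.~\eqref{eq:Nscalar} gives $(N_{uw})_{11}=-(\Sigma+\lambda)/\sigma$ and
\[
X_ue_1=\frac1{2\sigma}\Big(-\Sigma,\ \frac{p^2-\ell^2}{m}\Big),\qquad X_we_1=\frac1{2\sigma}(-\lambda,\ \ell).
\]
Using $mp^2+\ell q^2=\sigma(\omega^2+\lambda b^2)$ and $\lambda b^2=2\omega b+\mu^2$, we find
\begin{equation}
\delta_1=-\frac{\Sigma+\lambda}{\sigma}+\frac{\lambda-\omega^2-\lambda b^2}{2\sigma}
=-\frac{3\omega^2+3\lambda-\mu^2+2\omega b}{4(\ell+1)} .
\end{equation}

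In the vector-type sector, with $h=\ell+1$,
\[
N=\frac h2\Big(\frac1f-1\Big)\begin{pmatrix}1&-1\\1&-1\end{pmatrix}+\frac{u}{2h}\Big(\mu^2-\frac{\omega^2}{f}\Big)\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Hence $(N_{uw})_{11}=-h-\omega^2/(2h)$ and
\[
X_ue_1=\frac1{4h}\Big(\mu^2-\omega^2-h^2,\ \frac{\omega^2-\mu^2-h^2}{h+1}\Big),\qquad X_we_1=\frac h4\Big(-1,\ \frac1{h-1}\Big).
\]
This gives
\begin{equation}
\delta_1=-h-\frac{\omega^2}{2h}+\frac{h\,(h^2-\omega^2+\mu^2)}{4\lambda}
=-\frac1{4h}\Big[3\omega^2+3h^2-\nu^2+\frac{\omega^2-\nu^2}{\lambda}\Big].
\end{equation}

\end{document}
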